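# The binary Euclidean algorithm is Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of steps of the binary gcd algorithm, on a random pair of integers at most $N$, is asymptotically normal. We obtain the optimal rate of convergence, a local limit theorem, and two-term expansions of the mean and variance with power-saving errors. The results cover all regular costs, including the numbers of shifts and exchanges. We also prove an invariance principle for unbounded, heavily oscillating costs and a Gaussian law for the bit complexity. The main tool is a Dolgopyat estimate for Brent's transfer operator on a space of functions damped at a fixed point.

## 1. Introduction

One step of the binary algorithm acts on odd integers $u<v$ as follows. Write $v-u=2^kr$ with $r$ odd.

- If $r<u$, replace $(u,v)$ by $(r,u)$ and record the digit $(1,k)$.
- If $r\ge u$, replace $(u,v)$ by $(u,r)$ and record the digit $(2,k)$.

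The algorithm stops when the two numbers are equal. A general input is first replaced by its sorted odd parts.

Let $\mathcal A=\{1,2\}\times\{1,2,\dots\}$. A *regular cost* is a function $c:\mathcal A\to\mathbb R$, not identically zero, with $c(i,k)=O(k)$. The total cost $C(u,v)$ is the sum of $c$ over the recorded digits. The choices $c=1$, $c=k$ and $c=\mathbf 1_{i=1}$ count subtractions, shifts and exchanges.

Let $\Omega_N$ consist of the pairs $1\le u<v\le N$ that are (I) odd and coprime, (II) odd, (III) coprime, or (IV) arbitrary. Let $\mathbb P_N$ be uniform on $\Omega_N$, and put $\ell=\log N$.

### Previous results

For the classical Euclidean algorithm, Hensley [He] proved a Gaussian law. Baladi and Vallée [BV] obtained the optimal rate, a local limit theorem and power-saving errors for the standard, centred and odd algorithms. Later work treats the bit complexity of the extended algorithm [LV] and imaginary quadratic fields [KLL].

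For the binary algorithm, Brent [Br] proposed a heuristic model in 1976. Vallée [V] proved that the mean number of steps is asymptotic to a multiple of $\log N$. Maze [Ma] constructed Brent's invariant density $\xi$. The strongest result is due to Morris [M1], who proved
$$\mathbb E_NC=(\mu+o(1))\log N$$
for nonnegative regular costs and all four input sets. For the number of steps, $\mu=4/(\pi^2\xi(1))\approx1.0185$.

To my knowledge, no quantitative error term, variance asymptotic or limit law was known. Morris [M2] lists the binary algorithm among the settings to which one would like to extend the Gaussian law, but where "the corresponding Dolgopyat-type estimate is unavailable or may even be impossible". We prove both the estimate and the law.

### New results

**Theorem 1.** Let $c$ be a regular cost. There are $\mu\in\mathbb R$, $\sigma>0$ and $\delta>0$ such that the following hold for each of (I)–(IV).

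(a) For constants $b_1,b_2$ depending on the cost and the input set,
$$\mathbb E_NC=\mu\ell+b_1+O(N^{-\delta}),\qquad \operatorname{Var}_NC=\sigma^2\ell+b_2+O(N^{-\delta}).$$

(b) Uniformly in $y\in\mathbb R$,
$$\mathbb P_N\Big(\frac{C-\mu\ell}{\sigma\sqrt\ell}\le y\Big)=\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-z^2/2}\,dz+O(\ell^{-1/2}).$$

(c) If the values of $c$ generate the group $\mathbb Z$, then uniformly in $n\in\mathbb Z$,
$$\mathbb P_N(C=n)=\frac{e^{-(n-\mu\ell)^2/(2\sigma^2\ell)}}{\sigma\sqrt{2\pi\ell}}+O(\ell^{-1}).$$

(d) Uniformly in $y\ge0$, we have $\mathbb P_N(|C-\mu\ell|\ge y\sqrt\ell)=O(e^{-\delta y^2})$.

Part (c) shows that the rate in (b) is optimal.

Next, let a step with digit $a=(i,k)$ and current ratio $y=u/v$ cost $\chi(a,y)\in\mathbb R$. Assume that $\chi(a,\cdot)\in C^1(0,1)$ and
$$|\chi|\ll H^{\gamma},\qquad |\partial_y\chi|\ll H^{b},\qquad H=\frac{2^k}{y(1-y)},\tag{1}$$
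where $0<\gamma<1/2$ and $b\ge1$ is arbitrary. Examples are $2^{\gamma k}$ and $y^{-\gamma}\sin(y^{-100})$. Let $C_\chi(r)$ be the total cost of the steps whose current larger entry is at most $N^r$.

**Theorem 2.** For the input set (I), there are $\mu_\chi\in\mathbb R$ and $\sigma_\chi\ge0$ such that
$$\Big(\frac{C_\chi(r)-\mu_\chi r\ell}{\sqrt\ell}\Big)_{0\le r\le1}\Longrightarrow\sigma_\chi W$$
in the Skorokhod space, where $W$ is standard Brownian motion.

**Corollary 3 (bit complexity).** Let $c$ be regular, with $\mu,\sigma$ as in Theorem 1. Charge each step $c(a)$ times the binary length of its larger entry, and let $B$ be the total. For the input set (I),
$$\ell^{-3/2}\big(B\log2-\mu\ell^2/2\big)\Longrightarrow\mathcal N(0,\sigma^2/3).$$

### Method

Brent's operator maps bounded functions to functions unbounded at the fixed point $0$. Its branches overlap, and some of them expand. We use the idea of Fernando and Schindler [FS]: measure regularity only after damping by a power of the distance to the fixed point. With damping $x^\alpha$ and $\alpha$ just below $1/2$, the operator contracts derivatives on average (Lemma 5). The resulting space is also closed under $f\mapsto|f|$, unlike the Hardy spaces of [V, M1].

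The high-frequency estimate follows the outline of Dolgopyat [D] and [BV]. Its key input is a non-concentration lemma, analogous to Guivarc'h's regularity theorem for stationary measures. The estimates of [BS, ARW] allow overlaps, but concern finitely many uniformly contracting branches.

Implied constants may depend on the cost.

## 2. Words and Brent's operator

The inverse steps act on column vectors by
$$M_{(1,k)}=\begin{pmatrix}0&1\\2^k&1\end{pmatrix},\qquad M_{(2,k)}=\begin{pmatrix}1&0\\1&2^k\end{pmatrix}.$$
For a word $\mathbf a=a_1\dots a_n$ and $x\in(0,1]$, put
$$M_{\mathbf a}=M_{a_n}\cdots M_{a_1},\qquad M_{\mathbf a}\binom x1=\binom{p_{\mathbf a}(x)}{q_{\mathbf a}(x)},\qquad h_{\mathbf a}=\frac{p_{\mathbf a}}{q_{\mathbf a}},\qquad c(\mathbf a)=\sum_jc(a_j).$$

The map $\mathbf a\mapsto(p_{\mathbf a}(1),q_{\mathbf a}(1))$ is a bijection from nonempty words whose first letter has type 2 onto coprime odd pairs $u<v$. The word lists the digits in reverse order. Changing the type of the first letter does not change the pair, so the map is two-to-one on all nonempty words.

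Let $D=x\,d/dx$. The functions $p_{\mathbf a},q_{\mathbf a}$ are affine with nonnegative coefficients. Hence
$$0\le D\log q_{\mathbf a}\le1,\qquad \kappa_{\mathbf a}:=|D\log h_{\mathbf a}|\le1.\tag{2}$$
We have $q_{\mathbf{ab}}=q_{\mathbf a}\cdot(q_{\mathbf b}\circ h_{\mathbf a})$, and $\kappa$ satisfies the same rule. Checking words of length at most two gives
$$q_{\mathbf a}\ge2^{\lfloor|\mathbf a|/2\rfloor}.\tag{3}$$
A step with shift $k$ divides $uv$ by at least $2^k$. Thus there is $K$ with
$$|C(u,v)|\le K\log v.\tag{4}$$

Define
$$L_{s,w}f=\sum_{a\in\mathcal A}e^{wc(a)}q_a^{-s}\,f\circ h_a .$$
The $n$th power is the same sum over words of length $n$. Brent's operator is $L=L_{2,0}$. It preserves integrals over $(0,1]$, because $q_a^{-2}=2^{-k}|h_a'|$ and the images of $h_{(1,k)}$ and $h_{(2,k)}$ tile the interval.

We use one earlier result about $L$.

**Fact** ([M1, Theorem 3(c),(f)]). There is a continuous positive probability density $\xi$ on $(0,1]$ with $L\xi=\xi$ and $\xi(x)=-\frac32\xi(1)\log_2x+O(1)$. Moreover, $L^nf\to\xi\int f$ in $L^1$ for every $f\in L^1$.

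In particular, $\xi(x)\asymp\log(e/x)$.

**Lemma 4.** For fixed $0<\nu<1$, we have $L^n[x^{-\nu}]\ll x^{-\nu}$ uniformly in $n$.

*Proof.* The type 2 terms of $L[x^{-\nu}]$ sum to
$$x^{-\nu}\sum_k(x+2^k)^{\nu-2}\le\frac{x^{-\nu}}{2^{2-\nu}-1},$$
and the last denominator exceeds $1$. The type 1 terms sum to $\sum_k(1+2^kx)^{\nu-2}\ll\xi(x)$. Iterating and using $L\xi=\xi$ gives $L^n[x^{-\nu}]\le x^{-\nu}+O(\xi)$. ∎

## 3. The damped space

**Lemma 5.** There are $\alpha\in(0,1/2)$ and $\theta<1$ such that, for all $n$,
$$\sum_{|\mathbf a|=n}q_{\mathbf a}^{-2}\kappa_{\mathbf a}h_{\mathbf a}^{-\alpha}\le\theta^nx^{-\alpha}.$$

*Proof.* It suffices to treat $n=1$. For $a=(1,k)$ and $z=2^kx$,
$$x^\alpha q_a^{-2}\kappa_ah_a^{-\alpha}=2^{-k\alpha}z^{1+\alpha}(1+z)^{\alpha-3}.$$
Bounding the type 2 terms as in Lemma 4, we may take
$$\theta(\alpha)=\frac1{2^{2-\alpha}-1}+\frac1{2^\alpha-1}\max_{z>0}\frac{z^{1+\alpha}}{(1+z)^{3-\alpha}}.$$
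The maximum occurs at $z=(1+\alpha)/(2-2\alpha)$. Therefore
$$\theta(1/2)<0.547+2.415\cdot0.186<1.$$
By continuity, any $\alpha<1/2$ close enough to $1/2$ works. ∎

Fix this $\alpha$. For $T\ge1$ put
$$\|f\|_0=\operatorname{ess\,sup}x^\alpha|f(x)|,\qquad \|f\|_{(T)}=\|f\|_0+T^{-1}\|Df\|_0,\qquad\|f\|=\|f\|_{(1)}.$$
Let $\mathcal B$ be the Banach space of locally Lipschitz functions on $(0,1]$ with $\|f\|<\infty$. Its unit ball is relatively compact in $L^1$, by Arzelà–Ascoli and dominated convergence.

For $a=(i,k)$ and $\Re s\ge1$, we have $x^\alpha|q_a^{-s}|h_a^{-\alpha}\le2^{-k\alpha}$. With (2), this gives
$$\|q_a^{-s}f\circ h_a\|_{(T)}\le2^{-k\alpha}(1+|s|/T)\|f\|_{(T)}.\tag{5}$$
So for some $w_0>0$, the family $L_{s,w}$ is holomorphic on $\{\Re s>1,\ |\Re w|<w_0\}$, and there $\|L_{s,w}\|_{(T)}\ll1+|s|/T$.

For $s=2+it$ and $w=i\tau$ with $t,\tau$ real, Lemmas 4 and 5 give, uniformly in $n,t,\tau$,
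$$\|L_{s,w}^nf\|_0\ll\|f\|_0,\qquad\|DL^n_{s,w}f\|_0\le\theta^n\|Df\|_0+O(|s|\,\|f\|_0).\tag{6}$$

**Lemma 6.** Let $g$ be continuous on $(0,1]$ with $|g|=1$, and let $t\in\mathbb R$. If $q_a^{-it}(g\circ h_a)/g$ is constant for each letter $a$, then $t=0$ and $g$ is constant.

*Proof.* Take $a=(1,k)$. Iteration gives
$$\frac{g(x)}{g(1)}=\Big(\frac{q_{a^n}(x)}{q_{a^n}(1)}\Big)^{-it}\frac{g(h_{a^n}x)}{g(h_{a^n}1)}.$$
The matrix $M_a$ is primitive. Its Perron root satisfies $\Lambda_k^2-\Lambda_k=2^k$, with left eigenvector $(\Lambda_k-1,1)$, and $h_{a^n}x\to1/\Lambda_k$. Letting $n\to\infty$ yields
$$g(x)/g(1)=\big((1+(\Lambda_k-1)x)/\Lambda_k\big)^{-it}.$$
The derivative at $1$ is $-it(1-1/\Lambda_k)$. It cannot depend on $k$, so $t=0$, and then $g$ is constant. ∎

**Proposition 7.**

(a) We have $\xi\in\mathcal B$, and there is $\rho\in(0,1)$ with $\|L^nf-\xi\int f\|\ll\rho^n\|f\|$.

(b) For real $t,\tau$, the operator $I-L_{2+it,i\tau}$ is invertible on $\mathcal B$ unless $t=0$ and $e^{i\tau c}\equiv1$.

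*Proof.* Write $P=L_{2+it,i\tau}$. In $\|Pf\|_0$, the type 2 terms contribute at most $0.55\|f\|_0$. The type 1 terms with $h_a(x)<\varepsilon$ contribute $O(\varepsilon\|f\|_0)$. The others contribute $O(\sup_{[\varepsilon,1]}|f|)$.

Fix $\varepsilon$ small, and bound this supremum by averaging over short intervals. For every $\eta>0$ we get
$$\|Pf\|_0\le0.6\|f\|_0+\eta\|Df\|_0+O_\eta(\|f\|_{L^1}).$$
Combine this with (6), taking first $T$ large in terms of $t$ and then $\eta$ small. This gives
$$\|Pf\|_{(T)}\le\theta'\|f\|_{(T)}+O_t(\|f\|_{L^1}),\qquad\theta'<1.$$
The operator $P$ is an $L^1$ contraction, and $\mathcal B$ embeds compactly in $L^1$. Hennion's theorem [Hn] therefore bounds its essential spectral radius by $\theta'$. So every spectral value $z$ with $|z|\ge1$ is an eigenvalue, and $|z|=1$.

Let $Pf=zf$ with $f\neq0$. Then $|f|\le L|f|$, and both sides have the same integral. Hence $L|f|=|f|$, and $|f|$ is a multiple of $\xi$. Put $g=f/|f|$. Equality in the triangle inequality gives
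$$e^{i\tau c(a)}q_a^{-it}\,g\circ h_a=zg\qquad\text{for all }a.$$
By Lemma 6, $t=0$, $f\in\mathbb C\xi$ and $e^{i\tau c}\equiv z$. This proves (b).

For $P=L$, the spectral radius is $1$ because $\int L^n1=1$. Thus $1$ is the only spectral value on the unit circle, and its eigenspace is $\mathbb C\xi$. There is no Jordan block, since the powers of $L$ are bounded by (6). As $L$ preserves integrals, (a) follows. ∎

### The constants $\mu$ and $\sigma$

Near $(2,0)$, analytic perturbation theory gives a simple eigenvalue $\lambda(s,w)$ with holomorphic projection $\Pi_{s,w}$, and
$$(I-L_{s,w})^{-1}=\frac{\Pi_{s,w}}{1-\lambda(s,w)}+\text{a holomorphic term}.\tag{7}$$

Define a probability measure on $\mathcal A\times(0,1]$ by
$$m(a,dx)=q_a(x)^{-2}\xi(h_ax)\,dx.$$
Under $m$, both $x$ and $h_ax$ have density $\xi$. Differentiating the eigenvalue equation at $(2,0)$ and integrating gives
$$\partial_s\lambda=-\beta,\qquad\partial_w\lambda=\int c\,dm,\qquad\text{where }\beta=\int\log q_a\,dm>0.$$
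So $\lambda(s(w),w)=1$ defines a holomorphic function $s(w)$ with $s(0)=2$. Set
$$\mu=s'(0)=\beta^{-1}\int c\,dm,\qquad\sigma^2=s''(0).$$

**Lemma 8.** $\sigma^2>0$.

*Proof.* Put $\phi=c(a)-\mu\log q_a$ and $\tilde\lambda(w)=\lambda(2+\mu w,w)$. Then $\tilde\lambda'(0)=0$ and $\tilde\lambda''(0)=\beta\sigma^2$.

Write the derivative at $w=0$ of the eigenfunction $\Pi_{2+\mu w,w}\xi$ as $\psi\xi$. The function $\psi$ is real and continuous. It lies in $L^2(\xi\,dx)$ because $\psi^2\xi\ll x^{-2\alpha}$.

Differentiating the eigenvalue equation once gives $\mathbb E_m[\phi+\psi\circ h_a\mid x]=\psi(x)$. Differentiating twice and integrating gives
$$\beta\sigma^2=\int(\phi^2+2\phi\,\psi\circ h_a)\,dm=\int(\phi+\psi\circ h_a-\psi)^2\,dm.$$
If this vanishes, then $\phi+\psi\circ h_a-\psi\equiv0$. Lemma 6, with $g=e^{i\psi}$ and $t=\mu$, shows that $\mu=0$ and $\psi$ is constant. Then $c\equiv0$, a contradiction. ∎

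## 4. The Dolgopyat estimate

### The backward chain

Put $X_0=1$. Given $X_{j-1}=x$, choose the letter $a_j=a$ with probability $q_a(x)^{-2}\xi(h_ax)/\xi(x)$, and set $X_j=h_{a_j}x$. Write $\mathbb P$ for the law of this chain, and put $V_j=q_{a_1\dots a_j}(1)$. The sequence $V_j$ is strictly increasing, and
$$\mathbb P(a_1\dots a_n=\mathbf a)=\frac{\xi(h_{\mathbf a}1)}{\xi(1)\,q_{\mathbf a}(1)^2}.\tag{8}$$
Define $Y_{\mathbf a}=q'_{\mathbf a}/q_{\mathbf a}(1)\in[0,1]$.

**Lemma 9 (non-concentration).** There is $\eta_0\in(0,1]$ such that, for every interval $J$ of length $r\in(0,1)$ and every $n\ge\log(1/r)$,
$$\mathbb P(Y_{a_1\dots a_n}\in J)\ll r^{\eta_0}.$$

*Proof.* Put $R=r^{-1/2}/13$. The words $\mathbf b=(1,1)(1,1)$ and $\mathbf b'=(1,3)(1,1)$ have matrices
$$M_{\mathbf b}=\begin{pmatrix}2&1\\2&3\end{pmatrix},\qquad M_{\mathbf b'}=\begin{pmatrix}8&1\\8&3\end{pmatrix}.$$

Let $\mathbf e$ be a word with $V=q_{\mathbf e}(1)\le3R$, and put $U=p_{\mathbf e}(1)\le V$. If $\mathbf a$ begins with $\mathbf{eb}$, then $q_{\mathbf a}$ is a multiple of $zp_{\mathbf e}+q_{\mathbf e}$ with $z\in[2/3,2]$. If it begins with $\mathbf{eb'}$, the same holds with $z\in[8/3,8]$. In both cases
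$$Y_{\mathbf a}=\Phi(z):=\frac{zp'_{\mathbf e}+q'_{\mathbf e}}{zU+V}.$$
The function $\Phi$ is monotone for $z>0$, and
$$|\Phi(8/3)-\Phi(2)|=\frac{\frac23|\det M_{\mathbf e}|}{(2U+V)(\frac83U+V)}\ge\frac2{33V^2}>r.$$
Therefore at least one of $\mathbf{eb}$ and $\mathbf{eb'}$ has no extension with $Y\in J$.

Let $E_j$ be the event that $V_j\le R$ and that $a_1\dots a_j$ extends to a word of length $n$ with $Y\in J$. These events decrease in $j$. Condition on a history in $E_j$, with $X_j=x$ and $j+3\le n$.

There are $1+\lfloor\log_2(1/x)\rfloor$ letters $(1,k)$ with $2^kx\le2$. Each has probability $\gg1/\log(e/x)$. So with probability bounded below, $X_{j+1}\ge1/3$ and $V_{j+1}\le3R$.

From any point of $[1/3,1]$, both $\mathbf b$ and $\mathbf b'$ have probability bounded below, and one of them excludes $E_{j+3}$. Hence $\mathbb P(E_{j+3})\le(1-p_0)\mathbb P(E_j)$ for an absolute $p_0>0$.

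By (5), $\mathbb EV_j^{1/2}=L^j_{3/2,0}\xi(1)/\xi(1)\ll K_1^j$ for some $K_1$. For $3j\le n$ we conclude that
$$\mathbb P(Y\in J)\le\mathbb P(E_{3j})+\mathbb P(V_{3j}>R)\ll(1-p_0)^j+K_1^{3j}r^{1/4}.$$
Take $j=\lfloor c_0\log(1/r)\rfloor$ with $c_0>0$ small. ∎

**Theorem 10.** There are $\varepsilon_0,T_0,B_0>0$ such that $I-L_{s,w}$ is invertible on $\mathcal B$, with
$$\|(I-L_{s,w})^{-1}\|\le|\Im s|^{B_0},$$
whenever $|\Re s-2|\le\varepsilon_0$, $|\Re w|\le\varepsilon_0$ and $|\Im s|\ge T_0$.

*Proof.* Let $T$ be large. Put $n=\lceil A\log T\rceil$, where $A\ge1$ is fixed so that $\max(\theta,\rho)^n\le T^{-2}$. First take $s=2+it$ and $w=i\tau$, with $T/2\le|t|\le2T$ and $\tau\in\mathbb R$. Let $\|f\|_{(T)}\le1$ and $F=L^n_{s,w}f$.

*Step 1: freezing $f$.* Put $\varepsilon=T^{-\eta_0/32}$. By (6), $\int_0^\varepsilon|F|\ll\varepsilon^{1/2}$.

For $x,y\in[\varepsilon,1]$ we have $q_{\mathbf a}(x)\ge\varepsilon q_{\mathbf a}(y)$. Lemma 5 therefore gives, for $x\in[\varepsilon,1]$,
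$$\sum_{|\mathbf a|=n}\frac{|f(h_{\mathbf a}x)-f(h_{\mathbf a}1)|}{q_{\mathbf a}(x)^2}\le\frac T{\varepsilon^2}\int_\varepsilon^1\sum_{|\mathbf a|=n}\big(q_{\mathbf a}^{-2}\kappa_{\mathbf a}h_{\mathbf a}^{-\alpha}\big)(y)\frac{dy}y\le\frac1{\varepsilon^4T}.$$
Up to this error, $F$ equals
$$F_0=\sum_{|\mathbf a|=n}z_{\mathbf a}Q_{\mathbf a}^{-s},\qquad Q_{\mathbf a}(x)=\frac{q_{\mathbf a}(x)}{q_{\mathbf a}(1)}=1-Y_{\mathbf a}+Y_{\mathbf a}x,$$
where the constants $z_{\mathbf a}$ satisfy $|z_{\mathbf a}|\le q_{\mathbf a}(1)^{-2}h_{\mathbf a}(1)^{-\alpha}$.

For any set $S$ of words of length $n$, Cauchy–Schwarz, (8) and Lemma 4 give
$$\sum_{\mathbf a\in S}|z_{\mathbf a}|\le\Big(\sum_{\mathbf a\in S}q_{\mathbf a}(1)^{-2}\Big)^{1/2}\big(L^n[x^{-2\alpha}](1)\big)^{1/2}\ll\mathbb P(S)^{1/2}.\tag{9}$$

*Step 2: cancellation.* Expanding $\int_\varepsilon^1|F_0|^2$ produces the integrals
$$I_{\mathbf{ab}}=\int_\varepsilon^1(Q_{\mathbf a}Q_{\mathbf b})^{-2}(Q_{\mathbf b}/Q_{\mathbf a})^{it}\,dx.$$
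Trivially $|I_{\mathbf{ab}}|\le\varepsilon^{-4}$. Also
$$\big(\log(Q_{\mathbf b}/Q_{\mathbf a})\big)'=\frac{Y_{\mathbf b}-Y_{\mathbf a}}{Q_{\mathbf a}Q_{\mathbf b}},$$
and $(Q_{\mathbf a}Q_{\mathbf b})^{-1}$ is monotone with values in $[1,\varepsilon^{-2}]$. Integration by parts yields
$$|I_{\mathbf{ab}}|\le\frac{2\varepsilon^{-2}}{|t|\,|Y_{\mathbf a}-Y_{\mathbf b}|}.$$

Use this bound when $|Y_{\mathbf a}-Y_{\mathbf b}|>T^{-1/2}$. For the remaining pairs, use the trivial bound, (9) and Lemma 9. We obtain
$$\int_\varepsilon^1|F_0|^2\ll\varepsilon^{-4}\big(T^{-1/2}+T^{-\eta_0/4}\big)\ll T^{-\eta_0/8}.$$
Together with Step 1, this gives $\|F\|_{L^1}\ll T^{-\eta_0/64}$.

*Step 3: returning to the strong norm.* By (6), $|F|\in\mathcal B$ has norm $O(T)$. Proposition 7(a) gives
$$\|L^{2n}_{s,w}f\|_0\le\big\|L^n|F|\big\|_0\ll T^{-\eta_0/64}+\rho^nT\ll T^{-\eta_0/64}.$$
Also $\|DL^{2n}_{s,w}f\|_0\ll T$. Applying (6) once more, we get for large $T$
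$$\|L^{3n}_{s,w}\|_{(T)}\le T^{-\delta_0},\qquad\delta_0=\eta_0/100.\tag{10}$$

*Step 4: leaving the line.* Take $|t|=T$ and a real unit vector $(s_1,w_1)$. Fix $0<r_0<\min(w_0,1/2)$. On the disc $|z|\le r_0$ consider
$$G(z)=L^{3n}_{2+it+zs_1,\;i\tau+zw_1}.$$
By (5), $\|G(z)\|_{(T)}\le T^{B_1}$ for a constant $B_1$. On the imaginary diameter, (10) applies.

The function $\log\|G(z)\|_{(T)}$ is subharmonic. The maximum principle in each half-disc gives, for real $z$,
$$\log\|G(z)\|_{(T)}\le\big(-\delta_0(1-\omega(z))+B_1\omega(z)\big)\log T.$$
Here $\omega(z)$ is the harmonic measure of the semicircle, which tends to $0$ as $z\to0$.

So there is $\varepsilon_0>0$, independent of $T$, $\tau$ and the unit vector, such that $\|L^{3n}_{s,w}\|_{(T)}\le1/2$ in the stated region. Finally,
$$(I-L_{s,w})^{-1}=\sum_{j<3n}L^j_{s,w}(I-L^{3n}_{s,w})^{-1}.$$
This has norm $T^{O(1)}$, by (5) and $\|f\|_{(T)}\le\|f\|\le T\|f\|_{(T)}$. ∎

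## 5. Proof of Theorem 1

### The Dirichlet series

Let $S(s,w)=\sum e^{wC(u,v)}v^{-s}$, summed over $\bigcup_N\Omega_N$. By (4), it converges absolutely for $\Re s>2+K|\Re w|$. Define the bounded functional
$$\mathcal E_{s,w}g=\sum_{k\ge1}e^{wc(2,k)}(1+2^k)^{-s}g\Big(\frac1{1+2^k}\Big).$$
Wherever $\Re s>2+K|\Re w|$ and the resolvent exists,
$$\mathcal E_{s,w}(I-L_{s,w})^{-1}f=\sum_{u<v\text{ odd, coprime}}e^{wC(u,v)}v^{-s}f(u/v).$$
Indeed, $\mathcal E_{s,w}L^n_{s,w}g$ is the part of the corresponding series for $g$ that comes from pairs needing $n+1$ steps. That series converges absolutely for each $g\in\mathcal B$, so the remainder in the Neumann expansion tends to zero.

Removing common factors and powers of two gives
$$S(s,w)=Z(s)\big(\mathcal E_{s,w}(I-L_{s,w})^{-1}f_s+e(s)\big).\tag{11}$$
In cases (I)–(IV), $Z(s)$ equals $1$, $(1-2^{-s})\zeta(s)$, $1$ and $\zeta(s)$ respectively. In (I) and (II), $f_s=1$ and $e=0$. In (III) and (IV),
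$$f_s(x)=\frac1{1-2^{-s}}+\sum_{j\ge1}\max(1,2^jx)^{-s},\qquad e(s)=\frac1{2^s-1}.$$
These three terms account for the pairs $\{u,2^jv\}$, $\{2^ju,v\}$ and $\{1,2^j\}$. The $j$th summand in $f_s$ has norm $O(|s|2^{-j\alpha})$. Thus $s\mapsto f_s\in\mathcal B$ is holomorphic for $\Re s>1$, with $\|f_s\|\ll|s|$.

We now continue (11). Near $s=2$ use (7). For the other bounded values of $\Im s$, use Proposition 7(b) and compactness. For large $|\Im s|$, use Theorem 10.

This gives $\varepsilon>0$ and an integer $j\ge2$ such that, uniformly for small $|w|$:

- $S(\cdot,w)$ is meromorphic in $|\Re s-2|\le\varepsilon$;
- its only pole there is a simple pole at $s(w)$, with $|s(w)-2|\le\varepsilon/4$;
- $S(s,w)\ll|s|^{j-2}$ in this strip when $|s-2|\ge\varepsilon/2$.

The residue $R(w)$ is holomorphic, and $R(0)=Z(2)\beta^{-1}(\mathcal E_{2,0}\xi)\int f_2>0$.

### Extracting coefficients

Put $\Delta=N^{-\varepsilon/(2j)}$. Choose a smooth $\varphi$ with $\mathbf 1_{[0,1]}\le\varphi\le\mathbf 1_{[0,1+\Delta]}$ on $[0,\infty)$ and $\varphi^{(j)}\ll\Delta^{-j}$. In the strip, its Mellin transform satisfies
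$$\tilde\varphi(s)=1/s+O(\Delta),\qquad\tilde\varphi(s)\ll(\Delta|s|)^{-j}.$$
Apply Mellin inversion on $\Re s=2+\varepsilon$ and shift to $\Re s=2-\varepsilon$. This gives
$$\sum e^{wC(u,v)}\varphi(v/N)=R(w)\tilde\varphi(s(w))N^{s(w)}+O(N^{2-\varepsilon/2}).$$

There are $O(\Delta N^2)$ pairs with $N<v\le(1+\Delta)N$. By (4), removing the smoothing on both sides costs $O(\Delta N^{2+O(|w|)})$. Shrink the disc of values of $w$, and divide by the formula at $w=0$. We obtain
$$\log\mathbb E_Ne^{wC}=(s(w)-2)\ell+\log\frac{2R(w)}{s(w)R(0)}+O(N^{-\delta})\tag{12}$$
uniformly on a fixed disc, for some $\delta>0$. The error is holomorphic and vanishes at $0$.

Suppose now that the values of $c$ generate $\mathbb Z$, and fix $\tau_0>0$. For $w=i\tau$ with $\tau_0\le|\tau|\le\pi$, we have $e^{i\tau c}\not\equiv1$. Proposition 7(b), compactness and Theorem 10 give a uniform strip with no pole. The same contour shift yields
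$$\mathbb E_Ne^{i\tau C}\ll N^{-\delta'}\qquad(\tau_0\le|\tau|\le\pi)\tag{13}$$
for some $\delta'>0$.

### Conclusion

What remains is the quasi-powers argument of Hwang [Hw]. Cauchy's estimates allow us to differentiate (12) twice at $0$, which gives (a).

By (12) and Lemma 8, for $|\tau|\le\tau_0$ with $\tau_0$ small,
$$\big|\mathbb E_Ne^{i\tau(C-\mu\ell)}-e^{-\sigma^2\tau^2\ell/2}\big|\ll(|\tau|+|\tau|^3\ell)e^{-\sigma^2\tau^2\ell/4}.$$
The integral of the right side against $d\tau/|\tau|$ is $O(\ell^{-1/2})$, so Esseen's smoothing inequality gives (b). Its integral against $d\tau$ is $O(\ell^{-1})$, so Fourier inversion on $[-\pi,\pi]$ and (13) give (c).

For small real $w$, (12) gives $\mathbb E_Ne^{w(C-\mu\ell)}\ll e^{\sigma^2w^2\ell}$. In (d) we may assume $y\le(K+|\mu|)\sqrt\ell$, by (4). Markov's inequality with $w=\pm c_1y/\sqrt\ell$ and $c_1$ small proves (d). ∎

## 6. Unbounded oscillating costs

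We prove the invariance principle for the backward chain and then transfer it to uniform inputs.

If $y=h_a(x)$, a direct calculation for either type of letter shows that the quantity $H$ in (1) is
$$H=q_a(x)^2/x.$$
Thus $H\ge\max(1/x,1/y)$ and $|D\log H|\le1$.

Call a real function $\phi(a,x)$ *admissible* if it is $C^1$ in $x$, with $|\phi|\ll H^\gamma$ and $|D\phi|\ll H^b$. By (1) and (2), both $\chi(a,h_ax)$ and $\log q_a(x)$ are admissible.

For a function $F(a,x)$, write
$$\widehat F(x)=\sum_aq_a(x)^{-2}\xi(h_ax)F(a,x),\qquad F_j=F(a_j,X_{j-1}).$$
Then $\mathbb EF_j=L^{j-1}\widehat F(1)/\xi(1)$.

We have $\xi(h_ax)\ll\log H$, and $\sum_aq_a^{-\eta}\ll_\eta\log(e/x)$ for each $\eta>0$. With Lemma 4, these give, for $0<\nu<\nu'<1$,
$$\widehat{H^\nu}\ll x^{-\nu'},\qquad\sup_j\mathbb EH_j^\nu<\infty.\tag{14}$$
In particular, $(X_j)$ is tight in $(0,1]$, and $\max_{j\le n}H_j^\nu=o_{\mathbb P}(\sqrt n)$ for $\nu<1/2$.

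**Lemma 11.** If $\phi$ is admissible and $\int\phi\,dm=0$, there is $\varsigma\ge0$ such that, under $\mathbb P$,
$$n^{-1/2}\sum_{j\le nr}\phi_j\Longrightarrow\varsigma W(r)$$
as processes on every bounded interval.

*Proof.* We use Gordin's martingale method [G]. Fix $\gamma'$ with $\max(\gamma,\alpha)<\gamma'<1/2$, and put $\eta=(\gamma'-\gamma)/2$.

For $M\ge1$, let $\phi^{M}=\phi\cdot\omega(H/M)$, where $\omega$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. By (5) and (14),
$$\|\widehat{\phi^M}\|\ll M^b,\qquad|\widehat\phi-\widehat{\phi^M}|\ll M^{-\eta}x^{-\gamma'}.$$
Since $\int\widehat\phi=0$, Proposition 7(a) and Lemma 4 give
$$|L^n\widehat\phi|\ll(\rho^nM^b+M^{-\eta})x^{-\gamma'}.$$
Taking $M=\rho^{-n/(2b)}$ makes this exponentially small. So
$$\psi=\xi^{-1}\sum_{n\ge0}L^n\widehat\phi$$
is continuous and is $O(x^{-\gamma'})$.

The function $d=\phi+\psi\circ h_a-\psi$ satisfies $\widehat d=0$ and $|d|\ll H^{\gamma'}$. Hence the $d_j$ are martingale differences, bounded in $L^p$ for some $p>2$. Their partial sums up to time $O(n)$ differ uniformly by $o_{\mathbb P}(\sqrt n)$ from those of $\phi_j$.

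For such differences, the martingale invariance principle [Bi, §18] applies once the averages of the conditional variances converge in probability to a constant. These variances are $g(X_{j-1})$, where $g=\widehat{d^2}/\xi$. The function $g$ is continuous, and $g\xi\ll x^{-\nu}$ for some $\nu<1$.

Fix $\nu'\in(\nu,1)$ and $\varepsilon>0$. Choose a smooth $g_1$, vanishing near $0$, with $|g-g_1|\xi\le\varepsilon x^{-\nu'}$. Lemma 4 gives $\mathbb E|g-g_1|(X_j)\ll\varepsilon$ uniformly in $j$. For $\bar g=g_1-\int g_1\xi$, Proposition 7(a) gives
$$\mathbb E\,\bar g(X_i)\bar g(X_{i+j})=\frac{L^i\big(\bar g\,L^j(\bar g\xi)\big)(1)}{\xi(1)}\ll_{g_1}\rho^j.$$
So the averages of $\bar g(X_j)$ tend to $0$ in $L^2$. Letting $\varepsilon\to0$, the averages of $g(X_j)$ tend in probability to $\varsigma^2=\int g\xi$. ∎

### Proof of Theorem 2

*Step 1: time change.* Put
$$\mu_\chi=\beta^{-1}\int\chi(a,h_ax)\,dm,\qquad\phi=\chi(a,h_ax)-\mu_\chi\log q_a.$$
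Let $J(r)=\max\{j:V_j\le N^r\}$, which is $O(\ell)$ by (3). Lemma 11, applied to $\log q_a-\beta$, shows that $J(r)/\ell\to r/\beta$ in probability, uniformly for $r\in[0,1]$.

Also $r\ell-\log V_{J(r)}$ is at most one increment of $\log V_j$, so it is uniformly $o_{\mathbb P}(\sqrt\ell)$. Lemma 11, applied to $\phi$, now gives under $\mathbb P$
$$W_N(r):=\ell^{-1/2}\Big(\sum_{j\le J(r)}\chi(a_j,X_j)-\mu_\chi r\ell\Big)\Longrightarrow\sigma_\chi W(r),\qquad\sigma_\chi^2=\varsigma^2/\beta.\tag{15}$$

*Step 2: counting words.* Let $\mathcal R(x,R)$ count the words, including the empty one, with $q_{\mathbf a}(x)\le R$. For $\Re s>2$ close to $2$, Lemma 4 and (3) justify
$$\sum_{\mathbf a}q_{\mathbf a}(x)^{-s}=(I-L_{s,0})^{-1}1(x).$$
The only singularity on $\Re s=2$ is a simple pole at $2$, with residue $\xi(x)/\beta$. The Wiener–Ikehara theorem gives
$$\mathcal R(x,R)\sim\xi(x)R^2/(2\beta).\tag{16}$$
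This is uniform on compact subsets of $(0,1]$, because $\mathcal R$ is monotone in $x$ and $\xi$ is continuous.

*Step 3: change of measure.* Put $K_N=\mathcal R(1,N)-1$ and
$$Z_n=\frac{\xi(1)V_n^2\,\mathbf 1_{V_n\le N}}{K_N\,\xi(X_n)},\qquad Z=\sum_{n\ge1}Z_n.$$
Let $\mathbb Q_N$ be the measure on pairs (path, $n$) with density $Z_n$ with respect to $\mathbb P$ times counting measure.

By (8), $\mathbb Q_N$ is a probability measure. Under it, $a_1\dots a_n$ is uniform among nonempty words with $q_{\mathbf a}(1)\le N$. The associated pair is therefore uniform on $\Omega_N$. Moreover $Z\ll1$, by (3), (16) and $\xi\gg1$.

Fix $\varepsilon\in(0,1)$ and put $j=\lfloor(1-\varepsilon/2)\ell/\beta\rfloor$. The event
$$G=\{N^{1-\varepsilon}<V_j<N^{1-\varepsilon/4}\}$$
has $\mathbb P$-probability tending to $1$. We have
$$\mathbb E[Z\mid a_1,\dots,a_j]=\frac{\xi(1)V_j^2}{K_N\,\xi(X_j)}\,\mathcal R(X_j,N/V_j)+O(V_j^2/N^2).$$
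By (16) and tightness of $X_j$, this tends to $1$ in probability. It is bounded, so it also tends to $1$ in $L^1$.

On $G$, the process $W_N(\cdot\wedge(1-\varepsilon))$ depends only on $a_1,\dots,a_j$. It therefore has the same limit under $\mathbb Q_N$ as under $\mathbb P$. For each $\eta>0$, the bound $Z\ll1$ and (15) give
$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathbb Q_N\Big(\sup_{1-\varepsilon\le r\le1}|W_N(r)-W_N(1-\varepsilon)|>\eta\Big)=0.$$
Hence (15) holds under $\mathbb Q_N$.

*Step 4: the two endpoints.* Put $r_N=(\log V_n)/\ell$. Under $\mathbb Q_N$, the variable $\ell(1-r_N)=\log(N/V_n)$ is tight, by (16). The process in Theorem 2 equals
$$W_N(r\wedge r_N)+O\big(\sqrt\ell\,(1-r_N)\big)+O\big(\ell^{-1/2}H_1^\gamma\big),$$
where the last term accounts for the type of the first letter. Both errors tend to zero in probability, and the limit process is continuous. This proves the theorem. ∎

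### Proof of Corollary 3

Apply Theorem 2 with $\chi=c$. Comparison with Theorem 1(b) gives $\mu_\chi=\mu$ and $\sigma_\chi=\sigma$.

For $1\le v\le N$ we have $\log v=\ell\int_0^1\mathbf 1_{v>N^r}\,dr$. Using (4) for the cost $|c|$, we get
$$B\log2=\ell\int_0^1\big(C_c(1)-C_c(r)\big)\,dr+O(\ell).$$
Thus $\ell^{-3/2}(B\log2-\mu\ell^2/2)$ converges in law to
$$\sigma\int_0^1(W(1)-W(r))\,dr=\sigma\int_0^1r\,dW(r),$$
which is normal with mean zero and variance $\sigma^2/3$. ∎
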